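\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ceJ}{\mathcal{J}}
\newcommand{\ceL}{\mathcal{L}}
\newcommand{\mbC}{\mathbf{C}}
\newcommand{\mbI}{\mathbf{I}}
\newcommand{\mbM}{\mathbf{M}}
\newcommand{\mbN}{\mathbf{N}}
\newcommand{\bbon}{\mathbf{1}}
\newcommand{\tti}{\mathtt{i}}
\newcommand{\ttj}{\mathtt{j}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\circv}{\circ_{\mathsf{v}}}
\newcommand{\circh}{\circ_{\mathsf{h}}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\id}{\mathsf{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{psn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
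\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Vanishing of Hochschild cohomology for cell $2$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, in characteristic zero, cell $2$-representations for strongly regular cells of quasi-fiat $2$-categories have no higher Hochschild cohomology. In positive characteristic we show that this can fail, and we determine exactly when it holds.
\end{abstract}

\maketitle

\section*{Introduction}

The representation theory of finitary $2$-categories, begun in \cite{MM1}, studies functorial actions by analogy with modules over finite-dimensional algebras. Its basic simple objects are the cell $2$-representations, and the best understood of these come from strongly regular cells. Since a cyclic $2$-representation of a quasi-fiat $2$-category consists of the projective modules over an algebra $1$-morphism \cite{MMMT}, homological invariants of algebras become available for its study.

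Macpherson, Miemietz and Stroi\'nski \cite{MMS} introduced Hochschild cohomology in this setting. Their Theorem 3.1 states that, for a quasi-fiat $2$-category $\cC$ over an algebraically closed field and a left cell $\ceL$ in a strongly regular two-sided cell $\ceJ$,
\begin{equation}\label{vanish}\tag{V}
\HH^n_\cC(\mbC_\ceL)=0\qquad\text{for all } n>0.
\end{equation}
Their proof uses results of \cite{MMMTZ} to pass to a $\ceJ$-simple subquotient of $\cC$. It then identifies this subquotient with a $2$-category $\cC_{B,X}$ of projective bimodules by the classification in \cite[Theorem 13]{MM3} and \cite[Theorem 32]{MM6}, and finishes with a computation in $\cC_{B,X}$.

Here we argue in $\cC$ itself, with neither the reduction nor the classification. We tensor bimodules with a single simple module. Strong regularity then shows that there is only one simple bimodule, and the vanishing of the trace of a commutator shows that it has no self-extensions. This proves \eqref{vanish} for all $\cC$ and $\ceL$ as above in characteristic zero, and also in characteristic $p$ if $p$ does not divide a certain Cartan number (Theorem \ref{main}).

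The statement cannot be proved in the full generality of \cite{MMS}, because \emph{it is false in every positive characteristic}. Proposition \ref{counter} gives a counterexample with two indecomposable $1$-morphisms, which also contradicts the classification quoted above in that characteristic. We therefore give a necessary and sufficient condition for \eqref{vanish} over any algebraically closed field (Theorem \ref{criterion}). It is immediately satisfied by the $2$-categories $\cC_{B,X}$ treated by the computation in \cite{MMS} (Corollary \ref{projbimod}).

Two ideas are borrowed. Evaluating at the simple module of the Duflo involution and comparing annihilators is the method of Mazorchuk and Miemietz in \cite[Section 3]{MM3}. There it describes the endomorphisms of $\mbC_\ceL$ under an extra surjectivity assumption on the endomorphisms of the identity $1$-morphism. The use of a derivation is modelled on the theorem of Etingof and Ostrik that the unit of a finite tensor category in characteristic zero has no self-extensions (\cite{EO}, \cite[Section 4.4]{EGNO}). The fact we need about derivations is a special case of a theorem of Hochschild \cite{Ho}. We use none of these results without proof.

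Section \ref{bckg} fixes notation and recalls Duflo involutions. Section \ref{mainsec} contains the proof of the vanishing theorem, followed by the general criterion. Section \ref{examplesec} treats projective bimodules and the counterexample.

\section{Background}\label{bckg}

We work over an algebraically closed field $\Bbbk$ of characteristic $p\geq 0$.

\subsection{Quasi-fiat $2$-categories}
Let $\cC$ be a quasi-fiat $2$-category, with conventions as in \cite[Section 1]{MMS}. Every $1$-morphism $F$ has a right adjoint $F^*$ and a left adjoint ${}^*F$. Hence $F$ acts exactly on the projective abelianisation $\ol{\mbM}$ of any finitary $2$-representation $\mbM$. The categories $\ol{\cC}(\tti,\ttj)$ are abelian of finite length, their projectives are the $1$-morphisms of $\cC$, and composition is right exact in each variable.

For a $2$-morphism $\alpha\colon F\to F'$ and an object $Y$ of a $2$-representation, we write $\alpha_Y\colon FY\to F'Y$ for the component at $Y$. We write $\Ann(Y)$ for the collection of all $\alpha$ with $\alpha_Y=0$.

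\subsection{Cell $2$-representations}
For indecomposable $F$ and $H$, we write $F\leq_L H$ if $H$ is a summand of some $WF$, and $F\leq_R H$ if $H$ is a summand of some $FW$. The equivalence classes are the left and right cells. A two-sided cell is \emph{strongly regular} if each left cell in it meets each right cell in it in a single isomorphism class.

Fix a left cell $\ceL$, and let $\tti$ be the common source of its elements. The additive closure of the $WF$ with $F\in\ceL$ is a $2$-representation $\mbN$. It has a largest ideal $\mbI$ containing no $\id_F$ with $F\in\ceL$, and the \emph{cell $2$-representation} is $\mbM=\mbC_\ceL=\mbN/\mbI$, see \cite[Lemma 3]{MM5}. Let $P_F$ be the image in $\ol{\mbM}$ of $F\in\mbN$. The indecomposable projectives of $\ol{\mbM}$ are the $P_F$ with $F\in\ceL$, and we denote their simple tops by $S_F$.

\subsection{Duflo involutions}
The following standard lemma holds for any left cell, see \cite[Proposition 17 and Section 4.5]{MM1} and the appendix of \cite{MM6}. We include a proof for completeness.

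\begin{lem}\label{duflo}
There is $G\in\ceL\cap\cC(\tti,\tti)$ such that, for $S=S_G$, we have isomorphisms $P_F\cong FS$ natural in $F\in\mbN$. In particular, for $F,F'\in\mbN$, every morphism $FS\to F'S$ is of the form $\alpha_S$ for some $\alpha\colon F\to F'$.
\end{lem}

\begin{proof}
View $\ol{\mbN}$ as the contravariant linear functors from $\mbN$ to finite-dimensional vector spaces, with $(FY)(W)=Y({}^*FW)$. Then $\ol{\mbM}$ is the $\cC$-stable subcategory of functors vanishing on $\mbI$. Let $h_F$ be the restriction of $\Hom_\cC(-,F)$ to $\mbN$, so that $Fh_W\cong h_{FW}$.

Choose $K\subseteq h_{\bbon_\tti}$ minimal such that $h_{\bbon_\tti}/K$ is annihilated by all $F\in\ceL$, and hence by all $F\in\mbN$. Then $FK\cong h_F$ for $F\in\mbN$, so $K\neq0$. Let $S$ be a simple quotient of $K$. It is the top of $h_G$ for an indecomposable $G\in\mbN(\tti)$, and we have epimorphisms $h_F\to FS$ natural in $F\in\mbN$. By minimality of $K$, we have $FS\neq0$ for some, hence for all, $F\in\ceL$. For such $F$, the map $h_F\to FS$ is a projective cover and $h_{FG}$ surjects onto $FS$, so $F$ is a summand of $FG$. Thus $G\in\ceL$ and $S=S_G$ lies in $\ol{\mbM}$.

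Our epimorphisms therefore factor through epimorphisms $P_F\to FS$. Suppose that $\alpha\colon F'\to F$ induces a map from $P_{F'}$ into the kernel of $P_F\to FS$. Then $\alpha_S=0$ by naturality. But $\Ann(S)\cap\mbN$ is an ideal containing no identity of an element of $\ceL$, so $\alpha\in\mbI$. Hence that kernel is zero.
\end{proof}

\subsection{Algebra $1$-morphisms and Hochschild cohomology}
For a generator $X\in\mbM(\tti)$, the internal hom $A=[X,X]\in\ol{\cC}(\tti,\tti)$ is defined by $\Hom(F,A)\cong\Hom(FX,X)$. It is an algebra $(A,\mu,\iota)$, and $\ol{\mbM}$ is equivalent to the $2$-representation of right $A$-modules in $\ol{\cC}$, with $X$ corresponding to $A$. This is the dual form of \cite[Section 4]{MMMT}, see also \cite[Section 4]{MMMTZ}.

Let $\cB$ be the category of $A$-$A$-bimodules in $\ol{\cC}(\tti,\tti)$, an abelian category of finite length. By definition,
\[
\HH^n_\cC(\mbC_\ceL)=\Ext^n_{\cB}(A,A).
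\]
The definition allows any algebra realising $\mbM$, since Morita equivalent algebras have equivalent bimodule categories.

We take $X=P_G$ and identify $\ol{\mbM}$ with right $A$-modules, so that
\[
GS=P_G=A.
\]
Let $\pi\colon A\to S$ be the projective cover and let $E=\End_{\ol{\mbM}}(A)$. The algebra $E$ is finite-dimensional and local, and $\pi r=0$ for all $r\in\rad E$.

\section{Hochschild cohomology of cell $2$-representations}\label{mainsec}

In this section, $\ceL$ lies in a strongly regular two-sided cell.

\subsection{Evaluating bimodules at $S$}
Consider the right exact functor
\[
T=S\circ_A-\;\colon\;\cB\to\ol{\mbM}(\tti).
\]
Since $1$-morphisms of $\cC$ preserve cokernels, we have
\begin{equation}\label{assoc}
F(TZ)\cong(FS)\circ_AZ,
\end{equation}
naturally in $F$ and $Z$. In particular, $\Ann(S)\subseteq\Ann(TZ)$. We also obtain natural identifications of right modules $GTZ=Z$ and $TA=S$.

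\begin{lem}\label{lift}
Let $Z,Z'\in\cB$ and let $f\colon TZ\to TZ'$ be a morphism of right modules. Then $Gf\colon Z\to Z'$ is a morphism of bimodules.
\end{lem}

\begin{proof}
Choose an epimorphism $a\colon A_0\to A$ with $A_0\in\cC(\tti,\tti)$. By Lemma \ref{duflo}, the map $\mu\circv(a\circh\id_A)\colon A_0GS\to GS$ equals $\beta_S$ for some $\beta\colon A_0G\to G$. By \eqref{assoc}, the component $\beta_{TZ}\colon A_0Z\to Z$ is the left action on $Z$ precomposed with $a\circh\id_Z$, and likewise for $Z'$. Naturality of $\beta$ says that $Gf$ intertwines these maps. As $a\circh\id_Z$ is an epimorphism, $Gf$ is left $A$-linear.
\end{proof}

\begin{lem}\label{unique}
Every simple object of $\cB$ is isomorphic to $A$.
\end{lem}

\begin{proof}
We first note that, for indecomposable $F$ and for $H\in\ceL$,
\begin{equation}\label{order}
\Hom(FY,S_H)\neq0\text{ for some }Y\quad\Longrightarrow\quad F\leq_RH.
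\end{equation}
Indeed, $Y$ is a quotient of some $P_W$, so $P_{FW}$ surjects onto $S_H$ and $H$ is a summand of $FW$.

Let $Z\in\cB$ be simple. Since $GTZ=Z\neq0$, the module $TZ$ has a simple quotient $S_H$. Applying $-\circ_AZ$ to $\pi$ gives an epimorphism $GTZ\to TZ$, so $G\leq_RH$ by \eqref{order}.

On the other hand, $\Hom(S,H^*S_H)\cong\Hom(P_H,S_H)\neq0$. Hence $H^*TZ\neq0$, and so $H^*S\neq0$ by \eqref{assoc}. The counit $HH^*S\to S$ is therefore nonzero, and $H\leq_RG$ by \eqref{order}.

Thus $G$ and $H$ lie in the same right cell and in the same left cell, so $H\cong G$ by strong regularity. We obtain an epimorphism $f\colon TZ\to S=TA$. By Lemma \ref{lift}, $Gf\colon Z\to A$ is an epimorphism of bimodules. It is an isomorphism because $Z$ is simple.
\end{proof}

\subsection{Self-extensions}
Consider an exact sequence in $\cB$ of the form
\begin{equation}\label{extA}
0\to A\xrightarrow{j}Z\xrightarrow{q}A\to0.
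\end{equation}
Since $GTj=j$, the map $Tj\colon S\to TZ$ is nonzero, hence injective. So we have an exact sequence
\begin{equation}\label{extS}
0\to S\xrightarrow{Tj}TZ\xrightarrow{Tq}S\to0.
\end{equation}

\begin{lem}\label{reduce}
If \eqref{extS} splits for every sequence \eqref{extA}, then $\cB$ is semisimple and \eqref{vanish} holds.
\end{lem}

\begin{proof}
If $t$ is a section of $Tq$, then $Gt$ is a section of $q$ in $\cB$ by Lemma \ref{lift}. By Lemma \ref{unique}, all extensions between simple objects of $\cB$ then split.
\end{proof}

\begin{lem}\label{split}
An exact sequence $0\to S\to Y\xrightarrow{g}S\to0$ splits if there is $u\colon A\to Y$ with $gu=\pi$ and $ur=0$ for all $r\in\rad E$.
\end{lem}

\begin{proof}
We have $u(\ker\pi)\subseteq\ker g\cong S$. If this image were nonzero, projectivity of $A=P_G$ would give $r\colon A\to\ker\pi\subset A$ with $ur\neq0$. This is impossible, since such an $r$ lies in $\rad E$. Hence $u=t\pi$ for some $t$, and $gt=\id_S$.
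\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{main}
Let $\cC$ be a quasi-fiat $2$-category and $\ceL$ a left cell in a strongly regular two-sided cell. Assume that $p=0$ or, more generally, that $\dim\End(P_G)$ is nonzero in $\Bbbk$. Then $\HH^n_\cC(\mbC_\ceL)=0$ for all $n>0$.
\end{thm}

\begin{proof}
By Lemma \ref{reduce}, it suffices to split \eqref{extS}. For $e\in E$, put $e_Z=e\circ_A\id_Z\colon Z\to Z$, and put $\pi_Z=\pi\circ_A\id_Z\colon Z\to TZ$. These morphisms of right modules are natural in the bimodule $Z$.

As $A$ is a projective right module, $q$ has a right $A$-linear section $s$. Since $q(e_Zs-se)=0$, we can define a linear map $\partial\colon E\to E$ by
\[
e_Zs=se+j\,\partial(e).
\]
Expanding $e_Ze'_Zs$ gives $\partial(ee')=\partial(e)e'+e\,\partial(e')$. If $\ell_x$ denotes left multiplication by $x$ on $E$, this says that $\ell_{\partial(e)}=\partial\ell_e-\ell_e\partial$. So $\ell_{\partial(e)}$ has trace zero. For $x\in c+\rad E$ with $c\in\Bbbk$, the trace of $\ell_x$ is $c\dim E$. Our assumption therefore gives $\partial(E)\subseteq\rad E$.

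Set $u=\pi_Zs\colon A\to TZ$. Then $(Tq)u=\pi qs=\pi$. For $r\in\rad E$, we have
\[
ur=\pi_Zr_Zs-\pi_Zj\,\partial(r)=\big((\pi r)\circ_A\id_Z\big)s-(Tj)\,\pi\,\partial(r)=0.
\]
So \eqref{extS} splits by Lemma \ref{split}.
\end{proof}

\subsection{Arbitrary characteristic}
This subsection is not needed for Theorem \ref{main}. It identifies the obstruction that remains in positive characteristic.

\begin{thm}\label{criterion}
Let $\cC$ be a quasi-fiat $2$-category and $\ceL$ a left cell in a strongly regular two-sided cell. In any characteristic, the following are equivalent.
\begin{enumerate}[(a)]
\item $\HH^n_\cC(\mbC_\ceL)=0$ for all $n>0$.
\item $\HH^1_\cC(\mbC_\ceL)=0$.
\item Every exact sequence $0\to S\to Y\xrightarrow{g}S\to0$ in $\ol{\mbC}_\ceL(\tti)$ with $\Ann(S)\subseteq\Ann(Y)$ splits.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\Ann(S)\subseteq\Ann(TZ)$, Lemma \ref{reduce} shows that (c) implies (a). Clearly (a) implies (b). Assume (b), and take a sequence as in (c).

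We first make $GY$ a bimodule. Let $a$ and $\beta$ be as in the proof of Lemma \ref{lift}. Extend $a$ to a projective presentation $A_1\xrightarrow{b}A_0\xrightarrow{a}A\to0$, and lift $\iota$ and $\mu$ to $\iota_0\colon\bbon_\tti\to A_0$ and $\mu_0\colon A_0A_0\to A_0$. The $2$-morphisms
\[
\beta\circv(b\circh\id_G),\qquad
\beta\circv(\iota_0\circh\id_G)-\id_G,\qquad
\beta\circv(\mu_0\circh\id_G-\id_{A_0}\circh\beta)
\]
vanish on $S$, because $\beta_S$ comes from the regular action. So they vanish on $Y$. The first relation says that $\beta_Y$ descends to a morphism of right modules $AGY\to GY$. The other two say that this is a unital and associative left action. By naturality of $\beta$, the sequence $0\to A\to GY\xrightarrow{Gg}A\to0$ is an exact sequence in $\cB$. By (b), $Gg$ has a section $s$ in $\cB$.

Next, the counit ${}^*GG\to\bbon_\tti$ is nonzero on $S$, since $GS\neq0$. So $\pi$ lifts along it to a morphism $GS\to{}^*GGS$, which comes from a $2$-morphism by Lemma \ref{duflo}. Composing with the counit gives $\varepsilon\colon G\to\bbon_\tti$ with $\varepsilon_S=\pi$. Set $u=\varepsilon_Ys\colon A\to Y$. Then $gu=\varepsilon_S(Gg)s=\pi$.

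Finally, let $r\in\rad E$. Choose $r_0\colon\bbon_\tti\to A_0$ with $ar_0=r\iota$, and put $\rho=\beta\circv(r_0\circh\id_G)$. Then $\rho_S=r$ and $\rho_Y$ are left multiplication by $r\iota\colon\bbon_\tti\to A$ on $A$ and on $GY$, respectively. Hence $sr=\rho_Ys$, and $ur=(\varepsilon\circv\rho)_Y\,s$. This is zero because $(\varepsilon\circv\rho)_S=\pi r=0$. Lemma \ref{split} now gives (c).
\end{proof}

\section{Examples}\label{examplesec}

\subsection{Projective bimodules}

\begin{cor}\label{projbimod}
Let $\ceL$ lie in a strongly regular two-sided cell, and identify $\ol{\mbC}_\ceL(\tti)$ with the finite-dimensional modules over an algebra $B$. Suppose that some $F\in\cC(\tti,\tti)$ acts by tensoring with $B\otimes_\Bbbk B$, and that every bimodule map $B\otimes_\Bbbk B\to B$ is induced by a $2$-morphism $F\to\bbon_\tti$. Then \eqref{vanish} holds in any characteristic.
\end{cor}

\begin{proof}
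For $r\in\rad B$, the $2$-morphism inducing $x\otimes y\mapsto xry$ vanishes on a module $Y$ if and only if $rY=0$. So $\Ann(S)\subseteq\Ann(Y)$ forces $Y$ to be semisimple, and condition (c) of Theorem \ref{criterion} holds.
\end{proof}

The hypothesis holds for a left cell of projective bimodules in any of the $2$-categories $\cC_{B,X}$ of \cite[Section 4.5]{MM3}, as the cell $2$-representation is then the defining action. It also holds whenever the $\ceJ$-simple subquotient $\cC_\ceJ$ of $\cC$ is biequivalent to some $\cC_{B,X}$. Indeed, $\mbC_\ceL$ factors through the $\ceJ$-simple quotient and restricts to the cell $2$-representation of $\cC_\ceJ$, cf.\ \cite[Section 4.2]{MM3}.

\subsection{A counterexample in positive characteristic}
Let $p>0$, let $\Gamma$ be a nontrivial finite $p$-group, and let $F=\Bbbk\Gamma$ be the regular module, which is indecomposable. The finite direct sums of copies of $\Bbbk$ and $F$ are closed under tensor products and duals. After strictification, they form a fiat $2$-category $\cC$ with one object. (A version without the identity $1$-morphism is considered in \cite{KMZ}.) As $F\otimes V$ and $V\otimes F$ are free for every $V$, the singleton $\ceJ=\ceL=\{F\}$ is a strongly regular two-sided cell.

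\begin{psn}\label{counter}
We have $\HH^n_\cC(\mbC_\ceL)\cong H^n(\Gamma,\Bbbk)$ for all $n\geq0$. In particular, if $\Gamma$ is cyclic of order $p$, then $\HH^n_\cC(\mbC_\ceL)\cong\Bbbk$ for all $n\geq0$.
\end{psn}

\begin{proof}
The map $\gamma\otimes v\mapsto\gamma\otimes\gamma^{-1}v$ identifies $F\otimes V$, naturally in $V$, with the module in which $\Gamma$ acts on the first factor only. Hence, for every nonzero $2$-morphism $\alpha$, the morphism $\id_F\otimes\alpha$ has $\id_F$ as a direct summand. It follows that $\mbI=0$, so $\mbC_\ceL$ is the category of finitely generated free $\Bbbk\Gamma$-modules.

We have $\Hom_\Gamma(W\otimes F,F)\cong\Hom_\Gamma(W,\End_\Bbbk(F))$. So $A=[F,F]$ is the matrix algebra $\End_\Bbbk(F)$, with $\Gamma$ acting by conjugation. This is a free module, so $A$ lies in $\cC$. The functors $\Hom_\cB(AA^{\otimes n}A,-)\cong\Hom_{\ol{\cC}}(A^{\otimes n},-)$ are therefore exact, and the bar resolution is a projective resolution of $A$ in $\cB$. Thus $\HH^*_\cC(\mbC_\ceL)$ is the cohomology of the $\Gamma$-invariants of the complex
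\[
A\to\Hom_\Bbbk(A,A)\to\Hom_\Bbbk(A^{\otimes2},A)\to\cdots.
\]
This is the ordinary Hochschild complex of a matrix algebra. It is exact in positive degrees, and its cohomology in degree zero is the trivial module $\Bbbk$. Its terms $A\otimes(A^*)^{\otimes n}$ are free, hence injective, $\Bbbk\Gamma$-modules. So it is an injective resolution of $\Bbbk$, and its invariants compute $H^*(\Gamma,\Bbbk)$.
\end{proof}

\begin{rmk}
The first paragraph of the proof also shows that $\cC=\cC_\ceJ$ is $\ceJ$-simple. However, $\cC$ is not biequivalent to any $\cC_{B,X}$. If the cell of projective bimodules in $\cC_{B,X}$ has a single element $F'$, we may take $B$ to be local, and then $F'F'\cong (F')^{\oplus d}$ and $\dim\End(F')=d^2$ with $d=\dim B$. In our example, $FF\cong F^{\oplus|\Gamma|}$ but $\dim\End(F)=|\Gamma|$. Hence \cite[Theorem 13]{MM3} and \cite[Theorem 32]{MM6} need an additional hypothesis in positive characteristic. The appeal to the latter is the step at which the proof of \cite[Theorem 3.1]{MMS} fails for this $\cC$.
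\end{rmk}

\end{document}
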